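\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\calX}{\mathcal X}
\newcommand{\calL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Mutation, dormancy and transfer: a short proof]{A short proof of the convergence theorem for bacterial populations with mutation, dormancy and transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blath, Paul and T\'obi\'as described the logarithmic sizes of the traits in a bacterial population with mutation, dormancy and horizontal gene transfer by piecewise affine functions. We give a short, self-contained proof of their convergence theorem, without couplings, branching processes or large deviations. One supermartingale lemma controls all small populations, and one result on differential equations controls all changes of resident. The original statement fails at an exceptional coincidence of times, as we show by an example. We add this coincidence to its list of stopping conditions and otherwise prove the theorem as stated.
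\end{abstract}

\maketitle

\section{Introduction and Biological Motivation}

\subsection{Motivation and Previous Work}

Bacteria can hand genes to their contemporaries by \emph{horizontal gene transfer}, and they can wait out adverse conditions in a state of \emph{dormancy}. Both abilities are paid for by slower reproduction. Blath, Paul and T\'obi\'as \cite{BPT23} studied this trade-off in an individual-based model with carrying capacity $K$ and mutation probability $K^{-\alpha}$. Their main result, \cite[Theorem 2.2]{BPT23}, says that trait $i$ has size $K^{\beta_i(t)+o(1)}$ at time $t\log K$, for explicit piecewise affine functions $\beta_i$.

Limits of this kind appear in \cite{DM11,BCS19}. The standard method of proof is due to Champagnat, M\'el\'eard and Tran \cite{CMT21}, who treated transfer without dormancy. It couples each small population with branching processes with immigration, and the resident with logistic processes. The method was extended to general mutation graphs in \cite{CKS21} and underlies recent work such as \cite{CCF26}; see \cite{BK26} for an account of the field.

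Dormancy makes this method laborious. The proof in \cite{BPT23} develops a limit theory for bi-type branching processes with immigration, and large deviation estimates for bi-type logistic processes. It then needs six propositions on competition, which adapt arguments from \cite{BT20,BT21}.

\subsection{Overview of the Present Paper}

We keep the inductions over phases and over traits from \cite{CMT21,BPT23}, and replace the rest by three arguments.

First, a suitably weighted sum of the active and dormant individuals of a trait has the drift of a one-type population. Two supermartingales bound this sum directly in the interacting model (Lemma~\ref{lem:comp}). This covers growth, decline, extinction and reappearance, with or without dormancy.

Second, the martingale part of the rescaled population is uniformly small over times of order $\log K$. Hence every limit of time shifts of the population solves a differential equation. Both the stability of a resident and its replacement follow by compactness (Proposition~\ref{prop:macro}).

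Third, we prove for this differential equation that invasion implies substitution, whichever trait is dormant and whichever is the donor (Theorem~\ref{thm:ode}).

The general tools are not new. Weighting types by a Perron eigenvector and using exponential martingales are classical for branching processes \cite{AN72}, and a martingale like the one in Lemma~\ref{lem:comp}(i) is applied to the coupled processes in \cite{CMT21}. Exponents are studied directly through semimartingales, in another regime, in \cite{CMMT23}. Taking limits of time shifts is the idea of asymptotic pseudotrajectories \cite{BH96}. Evaluating an equation at extrema over a limit set is a form of the fluctuation method \cite{HHG85}. We use no result of these works. The proof needs only Dynkin's formula, Doob's inequalities, the Arzel\`a--Ascoli theorem and basic facts on differential equations.

The statement of \cite[Theorem 2.2]{BPT23} needs one correction. If the supply of mutants to a trait peaks at order one exactly when the resident changes, that trait may fail to appear although the formula predicts its growth. Coquille, Kraut and Smadi \cite[Theorem 2.2]{CKS21} exclude a wider class of coincidences, and also integer values of $1/\alpha$. We stop only at the coincidence just described and allow every $\alpha\in(0,1)$.

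Section~\ref{sec:model} states the theorem, Section~\ref{sec:example} shows that the correction cannot be omitted, and Section~\ref{sec:proof} gives the proof. The auxiliary results are proved in Appendices~\ref{app:A} and~\ref{app:B}.

\section{Presentation of the Model and Main Result}\label{sec:model}

Fix $\alpha\in(0,1)$, $\delta\in(0,4)$, $p\in(0,\frac14)$, $C,\sigma>0$ and $\kappa,\tau\ge0$. Traits are indexed by $i=(m,n)\in\calX=\{0,\dots,\lfloor4/\delta\rfloor\}^2$. Trait $i$ has dormancy strength $x_i=m\delta$ and transfer strength $y_i=n\delta$. Put $|i|=m+n$ and
\[
r_i=3-\frac{x_i+y_i}2,\quad q_i=px_i,\quad \mu=\kappa+\sigma,\quad \theta_i=\frac{q_i\sigma}\mu\in[0,1),\quad \tau_{ij}=\tau\sign(y_i-y_j).
\]
For $i,j\in\calX$, we call $j$ a \emph{parent} of $i$, written $j\to i$, if $i-j\in\{(1,0),(0,1)\}$. Let $A_i$ and $D_i$ count the active and dormant individuals of trait $i$, and put $N_i=A_i+D_i$ and $A=\sum_iA_i$. The transitions are as follows.
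\begin{itemize}
\item An active individual of trait $j$ produces an active offspring at rate $1+r_j$. For each $i$ with $j\to i$, the offspring has trait $i$ with probability $K^{-\alpha}/2$. Otherwise it has trait $j$.
\item An active individual of trait $i$ dies at rate $1+(1-q_i)CA/K$ and turns dormant at rate $q_iCA/K$.
\item A dormant individual dies at rate $\kappa$ and wakes up at rate $\sigma$.
\item If $y_i>y_j$, each active individual of trait $i$ converts each active individual of trait $j$ to trait $i$ at rate $\tau/A$.
\end{itemize}
Initially $A_{(0,0)}=\lfloor3K/C\rfloor$. If $0<|i|\alpha<1$, then $A_i=\lfloor K^{1-|i|\alpha}\rfloor$, and $D_i=A_i$ provided that $q_i>0$. All other counts start at zero.

We speed up the process by $\log K$, so that $N_i(t)$ is the count at real time $t\log K$. Set
\[
\beta_i^K(t)=\frac{\log(1+N_i(t))}{\log K},\qquad X^K(t)=\frac CK\big(A_i(t),D_i(t)\big)_{i\in\calX}.
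\]
In real time, the deterministic counterpart of $X^K$ is
\begin{equation}\label{eq:ode}
\dot a_i=\Big(r_i-u+\sum_j\tau_{ij}\frac{a_j}u\Big)a_i+\sigma d_i,\qquad \dot d_i=q_iua_i-\mu d_i,\qquad u=\sum_ja_j.
\end{equation}
With $0/0=0$, this vector field is locally Lipschitz on the non-negative orthant. If $r_j>0$, it has an equilibrium $E_j$ in which only trait $j$ is present, with $a_j=\bar u_j:=r_j/(1-\theta_j)$ and $d_j=q_j\bar u_j^2/\mu$. The \emph{invasion fitness} $S(i,j)$ is the largest eigenvalue of
\[
J(i,j)=\begin{pmatrix}r_i-\bar u_j+\tau_{ij}&q_i\bar u_j\\ \sigma&-\mu\end{pmatrix}
\]
if $q_i>0$, and the upper left entry if $q_i=0$. The other eigenvalue is at most $-\mu$, so the determinant gives
\begin{equation}\label{eq:sign}
\sign S(i,j)=\sign\big(r_i+\tau_{ij}-(1-\theta_i)\bar u_j\big).
\end{equation}
In particular $S(j,j)=0$. Given functions $(\beta_j)_{j\in\calX}$, we write $\gamma_i=\max_{j\to i}\beta_j-\alpha$, where $\max\emptyset=0$. This is the exponent of the supply of mutants to trait $i$.

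\begin{theorem}\label{thm:main}
Assume that $S(i,j)\ne0$ whenever $i\ne j$ and $r_j>0$.
\begin{enumerate}[label=\emph{(\roman*)}]
\item For every $T<T_0$, each $\beta_i^K$ converges in probability in $L^\infty([0,T])$ to a continuous piecewise affine function $\beta_i$ with $\beta_i(0)=(1-|i|\alpha)_+$. The time $T_0>0$ and the functions $\beta_i$ are defined in \emph{(ii)} and \emph{(iii)}.
\item Let $s_0=0$ and $i_1=(0,0)$. Phase $k$ has resident $i_k$, starts at $s_{k-1}$ and ends at
\[
s_k=\inf\{t>s_{k-1}:\beta_i(t)=\beta_{i_k}(t)\text{ for some }i\ne i_k\}.
\]
The construction continues with phase $k+1$ if $s_k<\infty$ and the following hold.
\begin{enumerate}[label=\emph{(\alph*)}]
\item Exactly one trait $i_{k+1}\neq i_k$ satisfies $\beta_{i_{k+1}}(s_k)=\beta_{i_k}(s_k)$.
\item $r_{i_{k+1}}>0$ and $S(i_{k+1},i_k)>0>S(i_k,i_{k+1})$.
\item No trait $i$ has $\beta_i(s_k)=0$ and $\beta_i>0$ immediately before $s_k$.
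\item No trait $i$ with $\beta_i(s_k)=\gamma_i(s_k)=0$ and $S(i,i_{k+1})>0$ has $\gamma_i<0$ immediately after $s_k$, when \emph{(iii)} is applied to phase $k+1$.
\end{enumerate}
Otherwise $T_0=s_k$. If the construction never stops, $T_0=\sup_ks_k$.
\item In phase $k$,
\[
\beta_i(t)=\ell_i(t)\vee\gamma_i(t)\vee0,\qquad \ell_i(t)=\beta_i(s_{k-1})+S(i,i_k)(t-t_{i,k})_+,
\]
where $t_{i,k}=s_{k-1}$ if $\beta_i(s_{k-1})>0$, and $t_{i,k}=\inf\{t\ge s_{k-1}:\gamma_i(t)=0\}$ otherwise.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:beta}
Without (d), this is the statement of \cite[Theorem 2.2]{BPT23}. Three properties of the limit will be used throughout.
\begin{itemize}
\item By induction on $|i|$, the functions $\beta_i\ge\gamma_i$ are convex and piecewise affine on each phase.
\item We have $s_k>s_{k-1}$. Indeed, by (a) and (b), a non-resident trait with exponent $1$ at $s_{k-1}$ has negative fitness.
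\item The resident has exponent $1$ throughout its phase. All other exponents are smaller than $1$ in the interior of the phase.
\end{itemize}
\end{remark}

We write \emph{whp} for ``with probability tending to $1$ as $K\to\infty$''. Random quantities converge in probability, and convergence on an interval is uniform. The letter $c$ denotes positive constants that may change from line to line. Constants, including those in $O(\cdot)$, are deterministic and independent of $K$.

\section{An Example}\label{sec:example}

We show that Theorem~\ref{thm:main} is false without (d). The argument uses notation and results from Section~\ref{sec:proof}, and nothing later depends on it. We write $mn$ for the trait $(m,n)$.

Take $\delta=1.5$, $p=0.24$, $\kappa=0$, $\sigma=0.01$, $C=1$ and $\tau=0.75+\xi$, where $\xi\in(0.06,0.12)$ is irrational. For $i\ne j$ the expression in \eqref{eq:sign} is non-zero. It is irrational if $y_i\ne y_j$. Otherwise it is a non-zero multiple of $0.36\bar u_j-0.75$, which could vanish only for $y_j=11/6$.

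Against the first resident we have $S(01,00)=\xi$, $S(02,00)<0$ and $S(10,00)>0$. If $q_i>0$, the upper left entry of $J(i,00)$ is at most $-0.63$, so $S(i,00)\le3q_i\sigma/0.63<\xi$. Choose
\[
\alpha=\big(2-S(10,00)/\xi\big)^{-1}\in(\tfrac12,1).
\]
Then $s_1=\alpha/\xi$, $i_2=01$, $\beta_{10}(s_1)=\alpha$ and $\beta_{20}=0$ on $[0,s_1]$. Conditions (a)--(c) hold at $s_1$, since $S(00,01)=-\xi$ and all exponents are non-decreasing in the first phase. By \eqref{eq:sign}, $S(m0,01)$ has the sign of $0.06m-\xi$, so
\[
S(10,01)<0<S(20,01).
\]
Thus (d) fails. Without (d), the theorem would give $\beta^K_{20}(s_1+\eta)\to S(20,01)\eta>0$ for small $\eta>0$.

\begin{proposition}
For these parameters and small $\eta>0$, $\liminf_K\P(\beta^K_{20}(s_1+\eta)=0)>0$.
\end{proposition}

\begin{proof}
In this proof we use real time, with $t_1=s_1\log K$ and $t_2=(s_1+\eta)\log K$. All statements hold whp on $[0,t_2]$. Fix a small $\eps>0$. By the convergence on $[0,s_1]$ and Lemma~\ref{lem:cont}, we can choose $\eta$ so that
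\[
N_{00}\ge K^{1-\eps},\qquad N_{01},N_{10}\ge K^{1-\alpha-\eps},\qquad N_i\le K^{1-2\eps}\ \text{ for }i\notin\{00,01\},
\]
and $N_{10}\ge K^{\alpha-\eps}$ on $[t_1,t_2]$. For $H=A_i+\omega D_i$ as in \eqref{eq:H}, with $i\in\{00,01,10\}$, Dynkin's formula gives
\begin{equation}\label{eq:log}
\log H(t)=\log H(0)+\int_0^t(\lambda+I_i/H)\dd s+o(1).
\end{equation}
Indeed, the Taylor remainder and the bracket of the martingale are both $O(\int\Gamma H/H^2)=O(K^{-c})$.

The values of $\lambda$ for $01$ and $00$ differ by $\xi+O(K^{-c})$. Hence $\log(N_{01}/N_{00})\ge\xi(t-t_1)-O(1)$. This gives $I_{01}/N_{01}=O(e^{-\xi t})$, so by \eqref{eq:log} again
\[
\log(N_{01}/N_{00})=\xi(t-t_1)+O(1).
\]
By Lemma~\ref{lem:lln}, $u=A/K$ solves the integrated form of $\dot u=(r(t)-u)u$ up to $O(K^{-c})$, where $r(t)\in[\frac94,3]$ is the mean of $r_i$ over the individuals of traits $00$ and $01$. Up to $O(e^{-\xi|t-t_1|})$, this mean is $3$ before $t_1$ and $\frac94$ afterwards. As $u\ge2$, the difference between $u$ and these values relaxes at rate at least $2$. Therefore
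\[
\int_0^{t_1}|X^K-E_{00}|\dd t+\int_{t_1}^{t_2}|X^K-E_{01}|\dd t=O(1).
\]

Now apply \eqref{eq:lambda} and \eqref{eq:log} to trait $10$, on each of the two intervals. Again the lower bound shows that $\int I_{10}/H=O(1)$, and we get $N_{10}(t)=O(K^\alpha e^{-c|t-t_1|})$. So there is a constant $R$ with $\int_0^{t_2}I_{20}\dd t<R$ whp.

Trait $20$ is initially absent. Let $\nu$ be the birth time of its first mutant. The process $\mathbf 1_{\{\nu>t\}}\exp(\int_0^tI_{20}\dd s)$, stopped when the integral reaches $R$, is a martingale bounded by $e^R$. Hence $1\le e^R(\P(\nu>t_2)+o(1))$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We work on a bounded time interval of arbitrary length. By Lemma~\ref{lem:lln}, whp the population stays below $M_0K$ there, for a constant $M_0$. All bounds on rates refer to such states.

\subsection{Preparations}

Let $\calL$ be the generator in real time. For a function $H$ of the state, let $\Gamma H=\calL(H^2)-2H\calL H$, the sum of the squared jumps of $H$ weighted by their rates. Mutants of trait $i$ are born at rate
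\[
I_i=\tfrac12K^{-\alpha}\sum_{j\to i}(1+r_j)A_j,
\]
and $1+r_j>0$ for every parent $j$. All other rates that affect trait $i$ are bounded per individual of that trait. So for fixed $\omega>0$, both pairs
\[
(H,I)=(A_i+\omega D_i,\ I_i)\qquad\text{and}\qquad(H,I)=(A_i,\ I_i+\sigma N_i)
\]
satisfy, with a function $\lambda$ of the state and a constant $C_0$,
\begin{equation}\label{eq:H}
\calL H=\lambda H+I,\qquad|\lambda|\le C_0,\qquad\Gamma H\le C_0(H+I),\qquad|\text{jumps of }H|\le C_0.
\end{equation}
Given a resident $j$, choose $\omega>0$ so that $(1,\omega)^\top$ is an eigenvector of $J(i,j)$ for $S(i,j)$. If $q_i=0$, then $D_i\equiv0$ and we take $\omega=1$. Comparing $\calL H$ with $J(i,j)$ gives, for the first pair,
\begin{equation}\label{eq:lambda}
\lambda=S(i,j)+O\big(|X^K-E_j|+K^{-\alpha}\big),
\end{equation}
where we set $\lambda=S(i,j)$ if $H=0$. For the second pair, Lemma~\ref{lem:comp}(iii) shows that whp
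\begin{equation}\label{eq:active}
A_i(t)\ge c\inf_{[t-1/\log K,\,t]}(N_i+I_i)-\sqrt{\log K}\qquad\text{for all }i\text{ and }t\ge1/\log K.
\end{equation}
An absent trait can return only by mutation, and the number of its mutant births has compensator $\log K\int I_i\dd t$. Hence, for $\eps>0$,
\begin{equation}\label{eq:absent}
\text{if whp $N_i(a)=0$ and $I_i\le K^{-\eps}$ on $[a,b]$, then whp $N_i=0$ on $[a,b]$.}
\end{equation}
The next lemma is the only place where (d) is used.

\begin{lemma}\label{lem:start}
Suppose that $\beta_i(s_{k-1})=0$, $S(i,i_k)>0$ and $t_{i,k}<s_k$. Then $\gamma_i>0$ on $(t_{i,k},s_k)$, or there is a chain $i_k\to\dots\to i$ with exactly $1/\alpha$ steps.
\end{lemma}

\begin{proof}
The right derivative of $\gamma_i$ at $t_{i,k}$ is non-negative. This follows from convexity if $t_{i,k}>s_{k-1}$, and from (d) if $t_{i,k}=s_{k-1}>0$. If $t_{i,k}=0$, it holds because $\beta_j\ge(1-|j|\alpha)_+=\beta_j(0)$ for all $j$ in the first phase.

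If the derivative is positive, convexity gives the first alternative. If it is zero, some parent of $i$ has exponent $\alpha$ on an interval. A non-resident trait has non-zero fitness. So if its exponent equals a constant $h>0$ on an interval, one of its parents has exponent $h+\alpha$ on a subinterval. Going from parent to parent we must reach the resident, whose exponent is $1$.
\end{proof}

For $b\in(s_{k-1},s_k)$, say that \emph{$i_k$ is settled until $b$} if $X^K\to E_{i_k}$ on $[a,b]$ for every $a\in(s_{k-1},b)$. We prove by induction that for every $k$ with $s_{k-1}<T_0$:
\begin{enumerate}[label=(I\arabic*)]
\item $\beta^K(s_{k-1})\to\beta(s_{k-1})$;
\item if $\beta_i(s_{k-1})=0>\gamma_i(s_{k-1})$, then $N_i(s_{k-1})=0$ whp;
\item $i_k$ is settled until some $b\in(s_{k-1},s_k)$.
\end{enumerate}
Along the way we obtain $\beta^K\to\beta$ on every bounded part of $[s_{k-1},s_k]$, which proves the theorem. For $k=1$, (I1) and (I2) follow from the initial condition. By Lemma~\ref{lem:cont} all non-resident traits are $o(K)$ near time $0$, so Proposition~\ref{prop:macro}(i) gives (I3).

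\subsection{Phase $k$}

Assume (I1)--(I3) and write $s=s_{k-1}$. Let $i_k$ be settled until $b$. Steps 1 and 2 show by induction on $|i|$ that $\beta_i^K\to\beta_i$ on $[s,b]$.

Suppose that this holds for the parents of $i$. Write $S=S(i,i_k)$ and $t_i=t_{i,k}$, and take $H=A_i+\omega D_i$ as in \eqref{eq:lambda}. Then $H$ is comparable to $N_i$, and $\lambda\to S$ on $[a,b]$ for every $a>s$. Let $\eps,\eta>0$ be small. By Lemma~\ref{lem:cont}, whp
\begin{equation}\label{eq:layer}
\beta_i^K=\beta_i(s)+O(\eta)\quad\text{on }[s,s+\eta].
\end{equation}

\subsubsection*{Step 1: Upper bound}
By the induction hypothesis, whp $I_i\le K^{\gamma_i+\eps}$ on $[s,b]$. If $t_i=s$, put $a=s+\eta$. If $t_i>s$, put $a=t_i-\eta$. In the second case $\gamma_i<0$ on $[s,t_i)$, so by (I2) and \eqref{eq:absent} the trait is whp absent on $[s,a\wedge b]$.

Suppose that $a<b$. In both cases, whp $H(a)\le K^{\beta_i(a)+O(\eta)}$. On $[a,b]$ consider
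\[
g(t)=\big(\beta_i(a)+S(t-a)\big)\vee\gamma_i(t)\ \le\ \ell_i(t)\vee\gamma_i(t)+O(\eta).
\]
This function is convex and agrees with its first term at $a$, so $g'\ge S$. Apply Lemma~\ref{lem:comp}(i) to $g(t)+\eta(t-a)+C_1\eta$, with a large constant $C_1$. Since $\eta$ is arbitrary, for every $\eps>0$ we have whp
\begin{equation}\label{eq:upper}
N_i\le K^{(\ell_i\vee\gamma_i)+\eps}\quad\text{on }[s,b].
\end{equation}

\subsubsection*{Step 2: Lower bound}
Applying \eqref{eq:active} to the parents of $i$ shows that whp
\begin{equation}\label{eq:supply}
I_i\ge K^{\gamma_i-\eps}-1\quad\text{on }[s+\eta/2,b].
\end{equation}
Applying it to $i$ then gives $\beta_i^K\ge\gamma_i-2\eps$ on $[s+\eta,b]$. It remains to show that whp $\beta_i^K\ge\ell_i-O(\eta)$.

Let $\beta_i(s)>0$. Put $a=s+\eta$ and $g(t)=\ell_i(t)-\eta(t-a)-C_1\eta$. For $C_1$ large, \eqref{eq:layer} gives $H(a)\ge K^{g(a)+\eta}$ whp. By Lemma~\ref{lem:comp}(ii), whp $H\ge K^g$ for as long as $g\ge0$. After that there is nothing to prove.

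Let $\beta_i(s)=0$. We may assume $S>0$ and $t_i<b$, as otherwise $\ell_i\le0$ on $[s,b]$. We claim that whp
\[
I_i\ge c\quad\text{on }[t_i+\eta,t_i+2\eta].
\]
In the first alternative of Lemma~\ref{lem:start} this follows from \eqref{eq:supply}. In the second, start from $A_{i_k}\ge cK$ and apply \eqref{eq:active} along the chain. On compact subintervals of $(s,b]$, the trait reached after $n<1/\alpha$ steps whp has at least $cK^{1-n\alpha}$ active individuals. Taking $n=1/\alpha-1$ proves the claim.

Now apply Lemma~\ref{lem:comp}(ii) with $a=t_i+\eta$ and $g(t)=(S-\eta)(t-t_i-2\eta)_+$. It shows that whp
\[
K^{-g}H\ge\tfrac12c\eta\log K-\sqrt{\log K}\ge1\quad\text{on }[t_i+2\eta,b].
\]
This completes the induction on the traits.

\subsubsection*{Step 3: Reaching the end of the phase}
Let $b^*\le s_k$ be the supremum of all $b$ until which $i_k$ is settled. If $b^*=\infty$, the proof is complete. Otherwise apply Lemma~\ref{lem:cont} at times just before $b^*$. It shows that $\beta^K\to\beta$ on $[s,b^*]$, and that all traits with $\beta_i(b^*)<1$ are $o(K)$ on a neighbourhood of $b^*$. If $b^*<s_k$, these are all the non-resident traits. By Proposition~\ref{prop:macro}(i), $i_k$ would then be settled beyond $b^*$. Hence $b^*=s_k$.

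\subsection{Intermediate Phase $k$}

Let $s_k<T_0$. Step 3 gives (I1) for $k+1$, and we now verify (I2) and (I3).

\subsubsection*{Step 4: Absent traits}
Let $\beta_i(s_k)=0>\gamma_i(s_k)$. By (c) there are $s<b'<b<s_k$ such that $\beta_i=0>\gamma_i$ on $[b',s_k]$. If $t_i>b$, then whp $N_i(b)=0$ by Step 1. Otherwise $t_i<b'$. Then $\ell_i$ is non-negative at $t_i$, has non-zero slope afterwards, and satisfies $\ell_i(b')\le0$. So $\ell_i(b)<0$, and whp $N_i(b)=0$ by \eqref{eq:upper}. In both cases \eqref{eq:absent} gives $N_i(s_k)=0$ whp.

\subsubsection*{Step 5: Competition}
Put $i=i_k$, $j=i_{k+1}$ and $S=S(j,i)>0$. By (a) and Step 3, there are $s<a<s_k<b<s_{k+1}$ such that all other traits are $o(K)$ on $[a,b]$. Let $H=A_j+\omega D_j$ be as in \eqref{eq:lambda}, with resident $i$. Choose $\eps$ so small that, for large $K$, $\lambda\ge S/2$ whenever $|X^K-E_i|<\eps$. Let
\[
\vartheta_K=\inf\{t\ge a:|X^K(t)-E_i|\ge\eps\}.
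\]
For small $\eta>0$, Step 3 gives $\vartheta_K>s_k-\eta$ whp. Apply Lemma~\ref{lem:comp}(ii) on $[s_k,s_k+\eta]$ with $g(t)=1-S\eta/8+S(t-s_k)/4$, recalling that $\beta_j^K(s_k)\to1$. Whp, the event $\vartheta_K>s_k+\eta$ implies $H(s_k+\eta)\ge K^{1+S\eta/8}$, which contradicts the bound on the population. Thus $\vartheta_K\to s_k$.

By (b) and Proposition~\ref{prop:macro}(ii), $j$ is settled until $b$. This is (I3) for $k+1$, and Theorem~\ref{thm:main} is proved.\qed

\appendix

\section{Results on Populations with Immigration}\label{app:A}

An implication \emph{holds whp} if the probability that its premise is true and its conclusion false tends to zero. We write $g'$ for the right derivative.

\begin{lemma}\label{lem:comp}
Let $H,I\ge0$ satisfy \eqref{eq:H}, let $g$ be continuous and piecewise affine on $[a,b]$, and let $\eps,T>0$. Each of the following holds whp.
\begin{enumerate}[label=\emph{(\roman*)}]
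\item If $H(a)\le K^{g(a)}$, and $I\le K^g$ and $\lambda\le g'$ on $[a,b]$, then $H\le K^{g+\eps}$ on $[a,b]$.
\item If $g\ge0$ and $\lambda\ge g'+\eps$ on $[a,b]$, then for all $t\in[a,b]$
\[
K^{-g(t)}H(t)\ge K^{-g(a)}H(a)+\frac{\log K}2\int_a^tK^{-g}I\dd s-\sqrt{\log K}.
\]
\item For all $t\in[1/\log K,T]$, $H(t)\ge c\inf_{[t-1/\log K,\,t]}I-\sqrt{\log K}$, where $c=\frac12e^{-2(C_0+1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We stop all processes as soon as a premise fails or the population exceeds $M_0K$.

(i) The drift of $K^{-g}H$ is $K^{-g}((\lambda-g')H+I)\log K\le\log K$. So $K^{-g(t)}H(t)+(b-t)\log K$ is a non-negative supermartingale. On $\{H(a)\le K^{g(a)}\}$, it reaches $K^\eps$ with probability $O(K^{-\eps}\log K)$.

(ii) Put
\[
Y(t)=K^{-g(t)}H(t)-K^{-g(a)}H(a)-\frac{\log K}2\int_a^tK^{-g}I\dd s,
\]
and let $M=C_0\max(2,1/\eps)$ and $\nu=K^{-g}/M\le1/M$. Since $e^{-x}\le1-x+x^2$ for $|x|\le1$, the drift of $e^{-Y/M}$ is at most
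\[
e^{-Y/M}\,\nu\,\Big[(g'-\lambda)H-\tfrac12I+\nu C_0(H+I)\Big]\log K\le0.
\]
So $e^{-Y/M}$ is a non-negative supermartingale started at $1$, and
\begin{equation}\label{eq:tail}
\P\big(\inf Y\le-\sqrt{\log K}\big)\le e^{-\sqrt{\log K}/M}.
\end{equation}

(iii) The bound \eqref{eq:tail} does not depend on $a$, $b$ or $g$. Use it on each of the $O(\log K)$ intervals $[a,b]=[n/\log K,(n+2)/\log K]$ with $n\in\mathbb N_0$ and $a\le T$, taking $\eps=1$ and $g(t)=(C_0+1)(b-t)$. By a union bound, whp the conclusion of (ii) holds on all of them. Every window $[t-1/\log K,t]$ lies in one of these intervals, and there $2c\le K^{-g}\le1$.
\end{proof}

\begin{lemma}\label{lem:cont}
Suppose that $\beta^K(a)\to\beta(a)$. Then for all $\eps>0$ and $T>a$, whp
\[
|\beta_i^K(t)-\beta_i(a)|\le(C_0+1)(t-a)+\eps\qquad\text{for all }i\in\calX,\ t\in[a,T].
\]
\end{lemma}

\begin{proof}
Take $(H,I)=(N_i,I_i)$. The upper bound follows by induction on $|i|$ from Lemma~\ref{lem:comp}(i), with $g(t)=\beta_i(a)+(C_0+1)(t-a)+\eps/2$. The premise $I_i\le K^g$ holds whp by the bound for the parents, because $\gamma_i(a)\le\beta_i(a)$. For the lower bound, use Lemma~\ref{lem:comp}(ii) with $g(t)=\beta_i(a)-(C_0+1)(t-a)-\eps/2$ for as long as $g\ge0$.
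\end{proof}

\section{Results on Competition}\label{app:B}

\subsection{Approximation by the Dynamical System}

Let $\Phi$ be the vector field of \eqref{eq:ode}, and define $R^K$ by
\begin{equation}\label{eq:lln}
X^K(t)=X^K(0)+\log K\int_0^t\Phi(X^K(s))\dd s+R^K(t).
\end{equation}

\begin{lemma}\label{lem:lln}
There is a constant $M_0$ such that for every $T$, whp $\sum_iN_i\le M_0K$ and $|R^K|\le K^{-\alpha/3}$ on $[0,T]$.
\end{lemma}

\begin{proof}
Fix $\omega\in(1,1/(4p))$ and let $V=\sum_i(a_i+\omega d_i)$. The transfer terms cancel in $\dot V$, so
\[
\dot V\le3u-(1-4p\omega)u^2-(\omega-1)\sigma\sum_id_i.
\]
Hence there is $V_0>\sup_KV(X^K(0))$ such that $\dot V\le0$ wherever $V\ge V_0$. Stop the process when $V(X^K)\ge V_0+1$. Until then, $R^K$ is the sum of a mutation term of order $K^{-\alpha}\log K$ and a martingale with second moment $O(K^{-1}\log K)$. By Doob's inequality, whp $|R^K|\le K^{-\alpha/3}$ up to and including the stopping time. As $V$ is linear, \eqref{eq:lln} then prevents $V(X^K)$ from rising from $V_0$ to $V_0+1$.
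\end{proof}

\begin{proposition}\label{prop:macro}
Let $r_i,r_j>0$. Suppose that $X^K(a)\to E_i$ and that all traits other than $i$ and $j$ are $o(K)$ on $[a,b]$.
\begin{enumerate}[label=\emph{(\roman*)}]
\item If $j=i$ or $S(j,i)<0$, then $X^K\to E_i$ on $[a,b]$.
\item Let $S(j,i)>0>S(i,j)$, let $\eps>0$ be small enough, and suppose that the time $\vartheta_K=\inf\{t\ge a:|X^K(t)-E_i|\ge\eps\}$ converges to some $s\in(a,b)$. Then $X^K\to E_j$ on $[s',b]$ for every $s'\in(s,b)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put all the processes on one probability space. By the subsequence criterion for convergence in probability, we may assume that the hypotheses and Lemma~\ref{lem:lln} hold almost surely as $K\to\infty$, and fix a sample point. By \eqref{eq:lln} and the Arzel\`a--Ascoli theorem, any sequence of shifted paths $t\mapsto X^K(t_K+t/\log K)$, restricted to arguments in $[a,b]$, has a locally uniformly convergent subsequence. The limit is a bounded solution of \eqref{eq:ode} involving only $i$ and $j$.

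(i) For the system of these traits, the Jacobian at $E_i$ is block triangular. Its blocks are $J(j,i)^\top$, if $j\ne i$, and
\[
\begin{pmatrix}r_i-2\bar u_i&\sigma\\2q_i\bar u_i&-\mu\end{pmatrix},
\]
which has negative trace and determinant $\mu r_i>0$. So $E_i$ attracts a small closed ball of radius $\eps$ uniformly. In particular, the only solution that stays in this ball for all $t\le0$ is the constant $E_i$.

Suppose that, along a subsequence, $|X^K-E_i|\ge\eps$ for the first time at $t_K\in[a,b]$. Shifting by $t_K$ gives a solution that is at distance $\eps$ from $E_i$ at time $0$. It either starts from $E_i$ at a finite time or stays in the ball for all $t\le0$. Both are impossible. This argument also allows $a$ to depend on $K$.

(ii) Shift by $\vartheta_K$. Every subsequence has a further subsequence that converges to a solution $x$ on $\R$, with $|x(t)-E_i|\le\eps$ for $t\le0$ and equality at $0$. As in \eqref{eq:lambda}, $h=a_j+\omega d_j$ satisfies $\dot h\ge\frac12S(j,i)h$ for $t\le0$. So $h\to0$ as $t\to-\infty$. Every limit point of $x$ at $-\infty$ therefore lies on a solution that involves only $i$ and never leaves the ball. By the proof of (i), this point is $E_i$.

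For the same reason, trait $j$ is not absent from $x$. Moreover $a_i,a_j>0$ at all times. Indeed, $\dot a_k\ge\sigma d_k-O(a_k)$, so a zero of $a_k$ would make trait $k$ absent up to that time, and hence forever.

Theorem~\ref{thm:ode} below now gives $x(t)\to E_j$ as $t\to\infty$. So $X^K(\vartheta_K+n_K/\log K)\to E_j$ if $n_K\to\infty$ slowly enough. Apply (i) from these times on, with $i$ and $j$ exchanged.
\end{proof}

\subsection{Competition Between Two Traits with Dormancy and Transfer}

\begin{theorem}\label{thm:ode}
Let $r_i,r_j>0$ and $S(j,i)>0>S(i,j)$. Consider a bounded solution of \eqref{eq:ode} on $\R$ that involves only $i$ and $j$, has $a_i,a_j>0$, and tends to $E_i$ as $t\to-\infty$. Then it tends to $E_j$ as $t\to\infty$.
\end{theorem}

\begin{proof}
\emph{Step 1: Coordinates.} Relabel the two traits as $0$ and $1$ so that $\theta_1\ge\theta_0$. In case of equality, give the label $1$ to the invader $j$. Put $\varsigma=1$ if the invader has label $1$, and $\varsigma=-1$ otherwise. Set
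\[
\Delta=\theta_1-\theta_0,\quad\rho=r_1-r_0,\quad\zeta=\tau_{01}-\rho,\quad r(f)=r_0+\rho f,\quad\theta(f)=\theta_0+\Delta f.
\]
By \eqref{eq:sign}, the assumption on the fitnesses reads
\begin{equation}\label{eq:hyp}
\varsigma(\Delta\bar u_k-\zeta)>0\qquad\text{for }k=0,1.
\end{equation}
Let $z_k>0$ be the unique bounded solution of $\dot z_k=\mu(ua_k-z_k)$ on $\R$. Then $\sigma d_k=\theta_kz_k$. Define
\[
z=z_0+z_1,\qquad f=a_1/u,\qquad\phi=z_1/z,\qquad v=z/u,\qquad w=z_1/u=v\phi.
\]
Thus $f$ is the frequency of trait $1$ among the active individuals, and $\phi$ is an average of its past values. Equation \eqref{eq:ode} becomes
\begin{equation}\label{eq:sys}
\begin{aligned}
\dot u&=(r(f)-u)u+\theta(\phi)z,&\qquad\dot z&=\mu(u^2-z),\\
\dot f&=(1-f)(\Delta w-\zeta f)+\theta_0v(\phi-f),&\dot\phi&=\mu u^2(f-\phi)/z.
\end{aligned}
\end{equation}
Since $\dot u\ge(r_0\wedge r_1-u)u$, both $u$ and $z$ are bounded away from zero. So the set $\Omega$ of limit points of $(u,z,f,\phi)$ as $t\to\infty$ is a compact invariant subset of $(0,\infty)^2\times[0,1]^2$. We repeatedly use the following fact: \emph{where a $C^1$ function attains an extremum over $\Omega$, its time derivative vanishes.}

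Let $f_-$ and $f_+$ be the minimum and maximum of $f$ on $\Omega$, and let $\bar u(F)=r(F)/(1-\theta(F))$. Applied to $\phi$ and $z$, the fact gives $f_-\le\phi\le f_+$ and $\min_\Omega u^2\le z\le\max_\Omega u^2$ on $\Omega$. Applied to $u$, it then gives
\begin{equation}\label{eq:range}
\bar u(f_-)\le u,\sqrt z\le\bar u(f_+)\quad\text{on }\Omega,\qquad\text{provided that }\rho\ge0\text{ or }f_-=f_+.
\end{equation}
It therefore suffices to show that $f\to1$ if $\varsigma=1$, and that $f\to0$ if $\varsigma=-1$.

\medskip
\emph{Step 2: Normalization.} Suppose that $\zeta\le0$. By \eqref{eq:hyp}, $\varsigma=1$ and $(\Delta,\zeta)\ne(0,0)$. So $\dot f>0$ wherever $0<f<1$ and $f\le\phi$. Hence $f\wedge\phi$ is non-decreasing, and $f_->0$. At a minimum point of $f$ on $\Omega$ we have $f\le\phi$ and $\dot f=0$. This forces $f_-=1$, as required.

From now on $\zeta>0$. Then $\Delta>0$, by \eqref{eq:hyp} and the choice of labels. Divide $u,r_0,r_1,\mu,\zeta$ by $\zeta/\Delta$, divide $z$ by $(\zeta/\Delta)^2$, and multiply time by $\zeta/\Delta$. This preserves the form of \eqref{eq:sys}, so we may assume that $\zeta=\Delta$. The affine function $B=r+\theta$ satisfies
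\[
B(F)-1=(1-\theta(F))(\bar u(F)-1).
\]
By \eqref{eq:hyp}, $B-1$ has sign $\varsigma$ at $0$ and $1$, and hence on $[0,1]$. Moreover, $B(F)$ lies between $1$ and $\bar u(F)$.

\medskip
\emph{Step 3: The case $\rho\le0$.} Here we show that $f$ is monotone. Put $m=\theta(\phi)v-\theta(f)$ and
\[
Q=\mu(u-1)-\dot u/u=(1+\mu)(u-1)-(B(f)-1)-m.
\]
Note that $\theta(\phi)v=(\theta_0z_0+\theta_1z_1)/u$ and $\dot f=((1-f)\theta_1z_1-f\theta_0z_0)/u-\Delta f(1-f)$. Direct computation then gives
\begin{align}
\dot z-\dot u&=uQ-\mu(z-u),\label{eq:m1}\\
(\theta_1-\Delta f)\,m&=\Delta\dot f+\theta_0\theta_1(v-1),\label{eq:m2}\\
\dot Q&=-\rho\dot f+\mu u\,(B(f)-1+2m)&&\text{wherever }Q=0,\label{eq:m3}\\
\ddot f&=\Delta f(1-f)\,Q&&\text{wherever }\dot f=0.\label{eq:m4}
\end{align}
As $t\to-\infty$, we have $Q\to\mu(\bar u_i-1)$ and $z-u\to\bar u_i(\bar u_i-1)$. Both limits have sign $\varsigma$. The frequency of the invader is positive and tends to $0$ as $t\to-\infty$, so $\varsigma\dot f>0$ at arbitrarily early times. Hence at some time $z-u$, $Q$ and $\dot f$ all have sign $\varsigma$.

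Suppose that one of the three vanishes later, and consider the first such time. It is not $z-u$, by \eqref{eq:m1}. It is not $Q$, since \eqref{eq:m2} and \eqref{eq:m3} would give $\varsigma\dot Q>0$. It is then not $\dot f$ either, since \eqref{eq:m4} would give $\varsigma\ddot f>0$.

So $\varsigma f$ increases, and $f$ has a limit $F$. By \eqref{eq:range}, on $\Omega$ we have $0=\dot f=\Delta F(1-F)(\bar u(F)-1)$. Thus $F\in\{0,1\}$, and monotonicity selects the required value.

\medskip
\emph{Step 4: Two inequalities for $\rho>0$.} By \eqref{eq:sys},
\[
\dot f=\Delta(1-f)(w-f)+\theta_0(w-vf),\qquad\dot w=\mu(uf-w)+\phi z-w\big(r(f)+\Delta w+\theta_0v\big).
\]
Let $F\in(0,1]$. If $f,\phi\le F\le w$ and $u\le1$, then $v\ge w/F\ge1$, and therefore
\begin{equation}\label{eq:two}
\dot f\le\theta_1(w-f),\qquad\dot w\le Fz-r(f)w-\theta(F)w^2/F.
\end{equation}
If $f,\phi\ge F\ge w$ and $u\ge1$, both inequalities hold in reverse.

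\medskip
\emph{Step 5: The case $\rho>0$, $\varsigma=-1$.} Suppose that $F:=f_+>0$. By \eqref{eq:range}, $u,\sqrt z\le B(F)<1$ on $\Omega$.

Some point of $\Omega$ has $f=F\le w$. If $F<1$, take a maximum point of $f$, where $\dot f=0$ and $\phi\le f$. If $F=1$, consider for large $n$ the first positive time at which $f=1-1/n$. There $\dot f\ge0$ and $\phi\le f$, so $w\ge f$, and we take a limit point as $n\to\infty$.

Now consider a maximum point of $G=\theta_1w+\rho f^2/2$ on $\Omega$. Comparison with the point just found gives
\[
2\theta_1(w-F)\ge\rho(F^2-f^2)\ge0.
\]
So \eqref{eq:two} applies, and $\dot G=0$ yields $Fz\ge r_0w+\rho f^2+\theta(F)w^2/F$. Since $w^2/F\ge F+2(w-F)$ and $\theta(F)\ge F\theta_1$, we obtain
\[
Fz\ge r_0F+\rho f^2+F\theta(F)+F\rho(F^2-f^2)\ge F\,B(F^2).
\]
But $B(F^2)B(1)-B(F)^2=B(0)(\rho+\Delta)(1-F)^2\ge0$ and $B(1)<1$. Hence $z>B(F)^2$, a contradiction.

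\medskip
\emph{Step 6: The case $\rho>0$, $\varsigma=1$.} Suppose that $f_-<1$. By \eqref{eq:range}, on $\Omega$ we have $u>1$ and $z\ge B(f_-)^2\ge2B(f_-)-1>B(f_-)+\rho f_-$. So there are $\eps\in(0,1-f_-)$ and $t_0$ such that
\[
u\ge1\quad\text{and}\quad z\ge B(F)+\rho F+2\eps\qquad\text{for all }F\in(0,f_-+\eps],
\]
both on $\Omega$ and along the solution from time $t_0$ on. For such $F$, put
\[
\pi=w/F,\qquad y=\rho(f-F),\qquad G=y-(1-\pi)_+^2/\pi-\eps(1-\pi).
\]
We claim that at all these points
\begin{equation}\label{eq:barrier}
f,\phi\ge F\ \text{ and }\ G\le0\qquad\text{imply}\qquad\dot G>0.
\end{equation}
Indeed, the premise gives $\pi\le1$ and $\pi y\le(1-\pi)^2+\eps$. By the reverse of \eqref{eq:two}, and since $\theta_1<1<B(F)$,
\begin{align*}
\dot\pi&\ge z-\pi(B(F)+y)\ge\rho F+\eps+\pi(1-\pi),\\
\dot y&\ge-y-\rho F(1-\pi)\ge-(1-\pi)^2/\pi-(\rho F+\eps)(1-\pi).
\end{align*}
Hence $\dot y\ge-(1-\pi)\dot\pi/\pi^2$, and $\dot G=\dot y+(1-\pi^2)\dot\pi/\pi^2+\eps\dot\pi\ge\eps\dot\pi>0$. This proves \eqref{eq:barrier}.

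First take $F$ so small that $f,\phi,w>F$ at time $t_0$, so that $G>0$ there. As long as $f\ge F$, we have $\phi\ge F$, and $G>0$ by \eqref{eq:barrier}. At a first time with $f=F$ we would therefore have $w>F$ and $\dot f>0$, which is impossible. Hence $f_->0$.

Now take $F=f_-$. At a minimum point of $f$ on $\Omega$ we have $\dot f=0$ and $\phi\ge f$, so $w\le F$ and $G\le0$. Thus $\min_\Omega G\le0$. At a minimum point of $G$ we have $\dot G=0$, contradicting \eqref{eq:barrier}.
\end{proof}

\begin{thebibliography}{CMMT23}

\bibitem[AN72]{AN72} K.~B. Athreya and P.~E. Ney. \emph{Branching Processes}. Springer, 1972.

\bibitem[BCS19]{BCS19} A.~Bovier, L.~Coquille and C.~Smadi. Crossing a fitness valley as a metastable transition in a stochastic population model. \emph{Ann. Appl. Probab.} 29, 2019.

\bibitem[BH96]{BH96} M.~Bena\"im and M.~W. Hirsch. Asymptotic pseudotrajectories and chain recurrent flows, with applications. \emph{J. Dynam. Differential Equations} 8, 1996.

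\bibitem[BK26]{BK26} A.~Bovier and A.~Kraut. \emph{Stochastic individual-based models}. arXiv:2607.11520, 2026.

\bibitem[BPT23]{BPT23} J.~Blath, T.~Paul and A.~T\'obi\'as. A stochastic adaptive dynamics model for bacterial populations with mutation, dormancy and transfer. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 20:313--357, 2023. We refer to arXiv:2105.09228, version of 25 January 2023.

\bibitem[BT20]{BT20} J.~Blath and A.~T\'obi\'as. Invasion and fixation of microbial dormancy traits under competitive pressure. \emph{Stochastic Process. Appl.} 130, 2020. arXiv:1910.13156.

\bibitem[BT21]{BT21} J.~Blath and A.~T\'obi\'as. The interplay of dormancy and transfer in bacterial populations: Invasion, fixation and coexistence regimes. \emph{Theor. Popul. Biol.} 139:18--49, 2021.

\bibitem[CCF26]{CCF26} M.~Costa, P.~Czuppon and R.~Forien. Eco-evolutionary cycles in a matching type predator-prey interaction. arXiv:2609.04834, 2026.

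\bibitem[CKS21]{CKS21} L.~Coquille, A.~Kraut and C.~Smadi. Stochastic individual-based models with power law mutation rate on a general finite trait space. \emph{Electron. J. Probab.} 26, 2021. arXiv:2003.03452.

\bibitem[CMMT23]{CMMT23} N.~Champagnat, S.~M\'el\'eard, S.~Mirrahimi and V.~C. Tran. Filling the gap between individual-based evolutionary models and Hamilton--Jacobi equations. \emph{J. \'Ec. polytech. Math.} 10, 2023. arXiv:2205.00770.

\bibitem[CMT21]{CMT21} N.~Champagnat, S.~M\'el\'eard and V.~C. Tran. Stochastic analysis of emergence of evolutionary cyclic behavior in population dynamics with transfer. \emph{Ann. Appl. Probab.} 31, 2021. arXiv:1901.02385.

\bibitem[DM11]{DM11} R.~Durrett and J.~Mayberry. Traveling waves of selective sweeps. \emph{Ann. Appl. Probab.} 21, 2011.

\bibitem[HHG85]{HHG85} W.~M. Hirsch, H.~Hanisch and J.-P. Gabriel. Differential equation models of some parasitic infections: methods for the study of asymptotic behavior. \emph{Comm. Pure Appl. Math.} 38, 1985.

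\end{thebibliography}

\end{document}
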